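# The Median Probability Model and a Sum of Four Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** The median probability model (MPM) retains the variables whose posterior inclusion probability is at least $1/2$. For two correlated covariates, Barbieri, Berger, George and Ročková proved seven "mini-theorems" relating posterior probabilities to the best single model for prediction. We give a short, self-contained proof of all seven from one identity. The predictive risk has the same sum-of-squares form as in an orthogonal design, once the events "at least one variable is included" and "both are included" are treated as two extra variables. Exactly one of the four squares has a negative weight, and the three cases of the theorem record which one. The identity also shows that in the first case the optimal model lies inside the MPM, while in the second it contains the MPM.

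## 1. Introduction

This paper gives a simpler proof of the theorem of Barbieri, Berger, George and Ročková [2, Theorem 3.1] on predictive model selection with two correlated covariates. The setting is the linear model

$$
Y\sim\mathcal N_n(X\beta,\sigma^2I),\qquad X=[x_1,x_2], \tag{1.1}
$$

where $X$ has rank two and $x_1,x_2,Y$ are centered and scaled to unit length. The sample correlations are then $r_{12}=x_1'x_2$ and $r_{iy}=x_i'Y$. We exclude the trivial situation $r_{1y}=r_{2y}=0$, in which all models make the same prediction.

The submodels $M_\gamma$ are indexed by $\gamma=(\gamma_1,\gamma_2)\in\{00,10,01,11\}$, with $\gamma_i=1$ when $x_i$ is included. Their posterior probabilities $p_\gamma$ may be any positive numbers summing to one (Remark 3.1 treats zero probabilities). The inclusion probabilities are $p_1=p_{10}+p_{11}$ and $p_2=p_{01}+p_{11}$, and the *median probability model* includes $x_i$ when $p_i\ge1/2$.

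Let $\alpha_\gamma$ be the orthogonal projection of $Y$ onto the span of the covariates in $M_\gamma$, so that $\alpha_{00}=0$ and $\alpha_{11}\ne0$. As in [2, Section 3.1], a model is *optimal* if it minimizes

$$
R(\gamma)=\|\alpha_\gamma-\bar\alpha\|^2,\qquad \bar\alpha=\sum_\delta p_\delta\,\alpha_\delta. \tag{1.2}
$$

This is the squared error predictive criterion of Barbieri and Berger [1] under, for instance, a $g$-prior with fixed $g$, when the second moment matrix of future covariates is proportional to $X'X$.

Barbieri and Berger [1] established the optimality of the MPM for orthogonal designs and for nested models. In the orthogonal case their argument is very short, because the risk is a sum of the squares $(\gamma_i-p_i)^2$ with nonnegative weights. The proof in [2] for two correlated covariates is considerably longer. It places coordinates on the plane of the $\alpha_\gamma$, computes the barycentric coordinates of $\bar\alpha$ in five triangles, and converts them into ten optimality inequalities, either geometrically or through pairwise risk differences. The mini-theorems are then read from these inequalities and a table of signs. We know of no other proof.

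Here we show that the short orthogonal argument survives correlation, at the price of two more squares. The proof needs no coordinates, no subdivision into triangles and no formula for the two-variable fit, and it invokes no result from [1] or [2].

Several ingredients have precedents. The geometric form (1.2), the sum of squares for orthogonal designs, and the comparison of nested models one variable at a time all come from [1] (Section 5, Lemma 2 and the proof of Theorem 2). Joint inclusion probabilities enter the risk in [2, Lemmas 2.3 and 4.1], for duplicated and for equicorrelated covariates. Our identity also amounts to writing squared distances as a signed combination of cut semimetrics, a standard device in the study of finite metrics [3].

Section 2 derives the identity and the signs of its weights. Section 3 computes the gain from adding a variable and states the theorem, whose proof is completed in the Appendix. Section 4 discusses the scope of the argument.

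## 2. The effect of correlation on the predictive risk

### 2.1. The risk as a sum of four squares

We begin by giving each model two more inclusion indicators.

**Definition 2.1** (Extended indicators and their weights). Let $\gamma_\vee=\max(\gamma_1,\gamma_2)$ and $\gamma_\wedge=\min(\gamma_1,\gamma_2)$. Their posterior means are $p_\vee=1-p_{00}$ and $p_\wedge=p_{11}$. To the indices in $J=\{1,2,\vee,\wedge\}$ attach the weights

$$
\begin{aligned}
w_\vee&=\alpha_{10}'\alpha_{01}, &\qquad w_1&=\|\alpha_{10}\|^2-w_\vee,\\
w_2&=\|\alpha_{01}\|^2-w_\vee, & w_\wedge&=\|\alpha_{11}\|^2-w_1-w_2-w_\vee.
\end{aligned}
$$

**Lemma 2.1.** *For all real numbers $c_\gamma$,*

$$
\Big\|\sum_\gamma c_\gamma\alpha_\gamma\Big\|^2=\sum_{j\in J}w_j\Big(\sum_\gamma c_\gamma\gamma_j\Big)^2. \tag{2.1}
$$

*In particular,*

$$
R(\gamma)=\sum_{j\in J}w_j(\gamma_j-p_j)^2. \tag{2.2}
$$

*Proof.* By bilinearity, it suffices to show that $\alpha_\gamma'\alpha_\delta=\sum_jw_j\gamma_j\delta_j$ for all $\gamma,\delta$. When $\gamma=\delta$ or $\{\gamma,\delta\}=\{10,01\}$, this is the definition of the weights. Every other pair is nested, say $M_\gamma$ in $M_\delta$. Then $\alpha_\delta-\alpha_\gamma$ is orthogonal to $\alpha_\gamma$ and $\gamma_j\delta_j=\gamma_j^2$, so neither side changes when $\delta$ is replaced by $\gamma$. This proves (2.1). Applying it to $\alpha_\gamma-\sum_\delta p_\delta\alpha_\delta$ gives (2.2). $\square$

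### 2.2. The signs of the weights

The three correlation patterns distinguished in [2] are listed in Table 1. The mirror image of Case 3 is covered by exchanging the labels of the covariates.

| Case | Definition | Negative weight |
|---|---|---|
| 1 | $r_{12}r_{1y}/r_{2y}<0$ | $w_\vee$ |
| 2 | $r_{12}r_{1y}/r_{2y}>0$ and $\lvert r_{12}\rvert<\min\{\lvert r_{1y}/r_{2y}\rvert,\lvert r_{2y}/r_{1y}\rvert\}$ | $w_\wedge$ |
| 3 | $r_{12}r_{1y}/r_{2y}>0$ and $\lvert r_{1y}/r_{2y}\rvert<\lvert r_{12}\rvert$ | $w_1$ |

*Table 1. The three cases and the negative weight in each.*

**Lemma 2.2.** *In each case, the weight shown in Table 1 is negative and the other three are positive.*

*Proof.* Since $\alpha_{10}=r_{1y}x_1$ and $\alpha_{01}=r_{2y}x_2$, we have

$$
w_\vee=r_{12}r_{1y}r_{2y},\qquad w_i=r_{iy}^2-w_\vee\quad(i=1,2).
$$

In Case 1, $w_\vee<0$ and hence $w_1,w_2>0$. In Cases 2 and 3, $w_\vee>0$, so $w_1$ has the sign of $|r_{1y}/r_{2y}|-|r_{12}|$ and $w_2$ has the sign of $|r_{2y}/r_{1y}|-|r_{12}|$. Both are positive in Case 2. In Case 3 the first is negative, and the second is positive because $|r_{2y}/r_{1y}|>1$.

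It remains to find the sign of $w_\wedge$. By (2.1),

$$
\|\alpha_{11}-a\alpha_{10}-b\alpha_{01}\|^2=w_1(1-a)^2+w_2(1-b)^2+w_\vee(1-a-b)^2+w_\wedge .
$$

In Case 1, the choice $(a,b)=(1,1)$ gives $w_\wedge\ge-w_\vee>0$. In Case 3, the choice $(a,b)=(0,1)$ gives $w_\wedge\ge-w_1>0$. In Case 2, choose $(a,b)$ so that the left side vanishes, which is possible because $\alpha_{10}$ and $\alpha_{01}$ span the column space of $X$. The three squares on the right have positive weights and cannot all vanish, so $w_\wedge<0$. $\square$

## 3. Optimality in the three cases

### 3.1. The gain from adding a variable

For $j\in J$, write $m_j=2p_j-1$, so that $m_\vee=1-2p_{00}$ and $m_\wedge=2p_{11}-1$. Since $\gamma_\wedge\le\gamma_i\le\gamma_\vee$,

$$
m_\wedge\le m_i\le m_\vee\qquad(i=1,2). \tag{3.1}
$$

Both inequalities are in fact strict, because $p_{10}$ and $p_{01}$ are positive.

A *step* adds one variable $x_i$ to a model $M_\gamma$, producing $M_\delta$. Its *gain* is $G=R(\gamma)-R(\delta)$. A step switches on exactly two indicators, $\gamma_i$ and $\gamma_k$. Here $k=\vee$ for a *first step*, which starts at $M_{00}$, and $k=\wedge$ for a *second step*, which ends at $M_{11}$.

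**Lemma 3.1.** *In Cases 1–3, every step has $\ell:=w_i+w_k>0$, and its gain can be written in the two forms*

$$
G=\ell\,m_i+w_k(m_k-m_i), \tag{3.2}
$$

$$
G=\ell\,m_k+w_i(m_i-m_k). \tag{3.3}
$$

*Proof.* Switching on $\gamma_j$ lowers $(\gamma_j-p_j)^2$ by $m_j$. Thus (2.2) gives $G=w_im_i+w_km_k$, which rearranges to (3.2) and (3.3). By (2.1), $\ell=\|\alpha_\delta-\alpha_\gamma\|^2$. For a first step this is $r_{iy}^2>0$. For a second step it is positive because $\alpha_{10}'(\alpha_{11}-\alpha_{01})=w_1\neq0$ and $\alpha_{01}'(\alpha_{11}-\alpha_{10})=w_2\neq0$. $\square$

### 3.2. Conditions for optimality

We can now state the result of [2], with its original numbering. What is called there the posterior inclusion probability of the model $M_{00}$ or $M_{11}$ is its posterior probability, $p_{00}$ or $p_{11}$.

**Theorem 3.1** (The mini-theorems of [2]). *For the model (1.1), the criterion (1.2) and the cases of Table 1:*

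1. *(Case 1) $M_{00}$ is optimal whenever it is the MPM.*
2. *(Case 2) $M_{11}$ is optimal whenever it is the MPM.*
3. *(Cases 1 and 3) If $\min(p_1,p_2)\le1/2$, then $M_{11}$ is not optimal.*
4. *(Cases 2 and 3) If $\max(p_1,p_2)>1/2$, then $M_{00}$ is not optimal.*
5. *(Cases 1 and 2) If $p_{00}>1/2$, then $M_{00}$ is optimal. If $p_{11}>1/2$, then $M_{11}$ is optimal.*
6. *(Any correlations) If $p_{00}>1/2$, then $M_{11}$ is not optimal. If $p_{11}>1/2$, then $M_{00}$ is not optimal.*
7. *(Case 3) If $p_{00}<1/2$, then $M_{00}$ is not optimal. If $p_{11}<1/2$, then $M_{11}$ is not optimal.*

*Proof.* See the Appendix.

**Remark 3.1** (Ties). The proof is unchanged if the MPM is defined by $p_i>1/2$. It also applies unchanged when some $p_\gamma$ vanish, except in statement 3, where it then shows that $M_{11}$ is not the *unique* optimal model. Nothing stronger is true in that generality: if $p_{00}=p_{11}=1/2$, then $p_j=1/2$ for all $j\in J$, and all four models tie by (2.2).

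The gain formula yields a little more than statements 1 and 2, since it applies whichever model is the MPM.

**Corollary 3.1.** *In Case 1, every optimal model is contained in the MPM. In Case 2, every optimal model contains the MPM.*

*Proof.* In Case 1, $w_\vee<0<w_\wedge$, so (3.2) and the strict form of (3.1) give $G<\ell m_i$ at every step. If an optimal model contains $x_i$, the step that reaches it by adding $x_i$ has $G\ge0$, and so $p_i>1/2$. In Case 2, $w_\wedge<0<w_\vee$, so $G>\ell m_i$ at every step. If an optimal model omits $x_i$, adding $x_i$ to it has $G\le0$, and so $p_i<1/2$. $\square$

## 4. Discussion

The seven mini-theorems reduce to three facts. Statements 1–4 are sign readings of (3.2), and statements 5 and 7 are sign readings of the same formula in the form (3.3). Statement 6 is a direct comparison of the null and full models.

Corollary 3.1 bears on the numerical study in [2], where a suboptimal MPM was almost always smaller than the optimal model. In Case 2 this is the only possible error. In Case 1, where the study found few failures, the MPM can only be too large.

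The restriction to two covariates enters through Lemma 2.1, which relies on there being a single non-nested pair of models. The proof of statement 6 does not use that lemma. Read as a statement about the null and full models, it holds for any number of covariates, provided the full-model fit is nonzero.

## Appendix: Proof of Theorem 3.1

Throughout, we use the signs from Lemma 2.2, the ordering (3.1), and $\ell>0$.

*Statements 1 and 2.* In Case 1, $w_\vee<0<w_\wedge$, so $w_k(m_k-m_i)\le0$ for both values of $k$. If $M_{00}$ is the MPM, then $m_1,m_2\le0$, and (3.2) gives $G\le0$ at every step. Every other model is reached from $M_{00}$ by steps, so $M_{00}$ is optimal. In Case 2, with $M_{11}$ the MPM, all these signs are reversed. Every step then has $G\ge0$, so $M_{11}$ is optimal.

*Statement 3.* In Cases 1 and 3, $w_\wedge>0$. Choose $i$ with $m_i\le0$. By (3.2), the second step adding $x_i$ has $G\le w_\wedge(m_\wedge-m_i)<0$, so $M_{11}$ is not optimal. This is the only place in the proof where the strictness of (3.1) is used.

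*Statement 4.* In Cases 2 and 3, $w_\vee>0$. Choose $i$ with $m_i>0$. By (3.2), the first step adding $x_i$ has $G\ge\ell m_i>0$, so $M_{00}$ is not optimal.

*Statement 6.* Each $\alpha_\gamma$ is an orthogonal projection of $\alpha_{11}$, so $\alpha_{11}'\alpha_\gamma=\|\alpha_\gamma\|^2$ lies between $0$ and $\|\alpha_{11}\|^2$. The two extremes are attained at $\gamma=00$ and $\gamma=11$. Averaging gives $p_{11}\|\alpha_{11}\|^2\le\alpha_{11}'\bar\alpha\le(1-p_{00})\|\alpha_{11}\|^2$. Since $R(00)-R(11)=2\alpha_{11}'\bar\alpha-\|\alpha_{11}\|^2$,

$$
m_\wedge\|\alpha_{11}\|^2\le R(00)-R(11)\le m_\vee\|\alpha_{11}\|^2 .
$$

If $p_{00}>1/2$, then $m_\vee<0$ and $R(00)<R(11)$. If $p_{11}>1/2$, then $m_\wedge>0$ and $R(11)<R(00)$.

*Statement 5.* In Cases 1 and 2, $w_1,w_2>0$, so (3.3) gives

$$
G\le\ell m_\vee\ \text{ for first steps},\qquad G\ge\ell m_\wedge\ \text{ for second steps}. \tag{A.1}
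$$

If $p_{00}>1/2$, both first steps have $G<0$, so $M_{00}$ has smaller risk than $M_{10}$ and $M_{01}$. If $p_{11}>1/2$, both second steps have $G>0$, so $M_{11}$ has smaller risk than $M_{10}$ and $M_{01}$. In either event, statement 6 eliminates the remaining competitor.

*Statement 7.* In Case 3, $w_1<0$, so (3.3) gives the reverse of (A.1) for the two steps that add $x_1$. If $p_{00}<1/2$, the first step has $G\ge\ell m_\vee>0$, so $M_{00}$ is not optimal. If $p_{11}<1/2$, the second step has $G\le\ell m_\wedge<0$, so $M_{11}$ is not optimal. $\square$

## References

[1] Barbieri, M. M. and Berger, J. O. (2004). Optimal predictive model selection. *Annals of Statistics* **32**, 870–897.

[2] Barbieri, M. M., Berger, J. O., George, E. I. and Ročková, V. (2021). The median probability model and correlated variables. *Bayesian Analysis* **16**, 1085–1112. Numbering here follows the 2018 preprint, arXiv:1807.08336. In the journal version the result is Theorem 1, proved in Appendix 1 of the supplementary material.

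[3] Deza, M. M. and Laurent, M. (1997). *Geometry of Cuts and Metrics*. Springer, Berlin.
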